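\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\def\RR{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Subharmonic potentials of arbitrary sign]{Semilinear elliptic equations with a subharmonic potential of arbitrary sign on manifolds with nonnegative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equation $-\Delta u=Ku^p$, with $p>1$ subcritical or critical, on complete noncompact manifolds with nonnegative Ricci curvature, assuming only that $K$ is subharmonic. We find a necessary and sufficient condition for the existence of a positive solution. In particular, if $K$ is positive at one point, then a positive solution exists only if the exponent is critical, $K$ is constant and the manifold is Euclidean, and the solution is then an Aubin--Talenti bubble. No condition on the sign or growth of $K$, or on the energy or decay of $u$, is imposed. On surfaces we prove the analogous rigidity for $-\Delta u=Ke^u$ under a logarithmic lower bound with optimal coefficient.
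\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $(M^n,g)$, $n\geq2$, is a smooth, connected, complete, noncompact Riemannian manifold without boundary and with $\Ric\geq0$, and $r(\cdot)$ is the distance from a fixed point $o$. We are concerned with nonnegative solutions of
\begin{equation}\label{eq-p}
-\Delta u=Ku^p,\qquad 1<p<\infty,\qquad p\leq p_c:=\begin{cases}+\infty&\text{if }n=2,\\ \frac{n+2}{n-2}&\text{if }n\geq3,\end{cases}
\end{equation}
and, when $n=2$, with solutions of
\begin{equation}\label{eq-e}
-\Delta u=Ke^u.
\end{equation}
On a Ricci flat manifold, \eqref{eq-e} and the critical case of \eqref{eq-p} prescribe the scalar curvature of a conformal metric, which is a positive multiple of $K$.

\medskip

Suppose first that $K$ is a positive constant. Gidas and Spruck \cite{gs} proved that \eqref{eq-p} has no positive solution if $p<p_c$. For $p=p_c$ and $M=\RR^n$, Caffarelli, Gidas and Spruck \cite{cgs} proved that the positive solutions are the Aubin--Talenti bubbles
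\begin{equation}\label{eq-bubble}
u(x)=\big(a+b|x-x_0|^2\big)^{-\frac{n-2}{2}},\qquad K\equiv n(n-2)ab,\qquad a,b>0,\quad x_0\in\RR^n.
\end{equation}
Catino and Monticelli \cite{cm} showed that a positive solution of the critical equation forces $M$ to be Euclidean, provided that $n=3$, or the energy is finite, or $u$ obeys a suitable bound at infinity; see also \cite{fmm}. Ciraolo, Farina and Polvara \cite{cfp} removed these provisos for $n\leq5$, and He, Sun and Wang \cite{hsw} did so in every dimension.

Variable potentials with $K\geq0$ and $\Delta K\geq0$ are also treated in \cite{cm}. The subcritical result there, \cite[Theorem 1.7]{cm}, requires a lower bound on $K$ at infinity when $n\geq4$. The critical results, \cite[Theorems 1.8 and 1.9]{cm}, require conditions on $K$ at infinity and, in general, on the energy or decay of $u$. The strongest result known to us in the critical case is the following recent theorem of Wei, extended to the $p$-Laplacian in \cite{hsww}.

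\begin{theorem}[\cite{wei}]\label{t-wei}
Let $n\geq3$, $p=p_c$, and let $K\in C^2(M)$ satisfy $K\geq0$, $K\not\equiv0$ and $\Delta K\geq0$. If \eqref{eq-p} has a positive solution, then $(M^n,g)$ is isometric to $\RR^n$ and $u,K$ are given by \eqref{eq-bubble}.
\end{theorem}

It is observed in \cite{wei} that the hypothesis $K\geq0$ cannot simply be deleted: on $\RR^6$ the function $1+|x|^2$ solves the critical equation with the subharmonic potential $-12(1+|x|^2)^{-2}$. Our main theorem shows that positivity of $K$ at a single point is all that is needed. It also covers the whole subcritical range.

\begin{theorem}\label{t-main}
Let $(M^n,g)$, $n\geq2$, be a complete noncompact Riemannian manifold with nonnegative Ricci curvature. Let $K\in C^2(M)$ satisfy $\Delta K\geq0$ and be positive at some point, and let $u\in C^2(M)$ be a nonnegative solution of \eqref{eq-p}. Then either $u\equiv0$, or $n\geq3$, $p=p_c$, $(M^n,g)$ is isometric to $\RR^n$ and $u,K$ are given by \eqref{eq-bubble}.
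\end{theorem}

Nonnegative weak solutions in $W^{1,2}_{loc}(M)$ are classical by the usual Brezis--Kato argument, so they are covered as well. Theorem \ref{t-main} contains Theorem \ref{t-wei} and the results of \cite{cm} on \eqref{eq-p}, and it removes the lower bound on $K$ from the subcritical Liouville theorem. For sign-changing $K$ it appears to be new even in $\RR^n$. There, potentials with a monotonicity property, such as $K=x_1$, have been treated by moving planes; see for instance \cite{lin,duli}.

\medskip

We can also decide what happens when $K$ is nowhere positive. This settles the existence problem for every subharmonic potential. When $M$ is nonparabolic, $G$ denotes its minimal positive Green function.

\begin{theorem}\label{t-iff}
Let $(M^n,g)$, $n\geq2$, be a complete noncompact Riemannian manifold with nonnegative Ricci curvature, and let $K\in C^2(M)$ satisfy $\Delta K\geq0$. Then \eqref{eq-p} has a positive solution if and only if one of the following holds:
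\begin{itemize}
\item[(a)] $K\equiv0$;
\item[(b)] $K<0$, $M$ is nonparabolic and $\int_MG(o,\cdot)|K|<\infty$;
\item[(c)] $n\geq3$, $p=p_c$, $(M^n,g)$ is isometric to $\RR^n$ and $K$ is a positive constant.
\end{itemize}
The positive solutions are constant in case {\rm(a)} and are given by \eqref{eq-bubble} in case {\rm(c)}. In case {\rm(b)} necessarily $n\geq5$, and $u^{-\frac{p-1}{2}}$ is superharmonic for every positive solution $u$.
\end{theorem}

Case (b) occurs on $\RR^n$ for every $n\geq5$, with $K=-(1+|x|^2)^{-\frac{n-2}{2}}$. The range of exponents cannot be extended upwards, since for $p>p_c$ and $K\equiv1$ there are positive radial solutions on $\RR^n$. A nonconstant harmonic function on $M$ changes sign by Yau's Liouville theorem, so we obtain the following.

\begin{corollary}
Let $K\in C^2(M)$ be nonconstant. If $K$ is harmonic, or if $K$ is subharmonic and $n\leq4$, then $u\equiv0$ is the only nonnegative solution of \eqref{eq-p}.
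\end{corollary}

We turn to \eqref{eq-e}. For $K\equiv1$, the solutions on $\RR^2$ with finite mass were classified by Chen and Li \cite{cl}. On surfaces with nonnegative curvature, rigidity was proved in \cite[Theorem 1.11]{cm} assuming $0\not\equiv K\geq0$, $\Delta K\geq0$, $Ke^u\in L^1(M)$, further conditions at infinity, and $u\geq-4\log r-2\gamma\log\log r$ with $\gamma<1$. For constant $K$ these hypotheses were relaxed, and their optimality was studied, in \cite{cailai,cfp,ou,cmr,cfg,cai}. The novelty of our last theorem is that it allows an arbitrary subharmonic potential.

\begin{theorem}\label{t-2d}
Let $(M^2,g)$ be a complete noncompact Riemannian surface with nonnegative curvature, let $K\in C^2(M)$ satisfy $\Delta K\geq0$, and let $u\in C^2(M)$ be a solution of \eqref{eq-e} with
$$
\liminf_{r(x)\to\infty}\frac{u(x)}{\log r(x)}\geq-4.
$$
Then either $K\equiv0$ and $u$ is constant, or $(M^2,g)$ is isometric to $\RR^2$ and
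$$
u(x)=-2\log\big(a+b|x-x_0|^2\big),\qquad K\equiv8ab,
$$
for some $a,b>0$ and $x_0\in\RR^2$.
\end{theorem}

The number $4$ cannot be increased. Indeed, for $\gamma>0$ the solutions $u=-(2+\gamma)\log(1+|x|^2/4)$ of \cite{cl2} correspond to the subharmonic potentials $K=(2+\gamma)(1+|x|^2/4)^\gamma$ on $\RR^2$.

\medskip

As in \cite{gs,cm,cfp}, we apply the Bochner formula to $v=u^{-\frac{p-1}{2}}$. It shows that $P$, a constant multiple of $\Delta v$, is a subsolution of a linear elliptic equation, and the goal is to prove that $P$ is constant unless $P\leq0$. We take the outline from Wei \cite{wei}, who builds on \cite{hsw}: one bounds $P$ locally by applying the maximum principle on a sphere around a point where $P$ is almost maximal, and one concludes with a cutoff argument. The steps of that proof rest on three consequences of $K\geq0$. Namely, $u$ is superharmonic, so that $v\leq C(1+r^2)$; $P$ controls $|\nabla\sqrt v|^2$; and $u(\sup P-P)$ is superharmonic. None of these is available when $K$ changes sign.

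We replace them by a Picone-type identity for $v^2$. We use it with weights $\eta$ that are Laplacians of nonnegative functions, so that $\int K\eta$ is bounded below, and for which $\eta^{1/p}$ is subharmonic. A compactly supported weight of this kind gives a doubling property for $v^2$, whatever the growth of $K$. Weights built from the heat kernel, for which the Li--Yau inequality provides exactly the required constant, then give quadratic growth of $v$ in the mean, and annuli on which $v$ is bounded below. The local bound for $P$ follows by a De Giorgi iteration.

\medskip

Section \ref{s-pre} contains the technical lemmas. Theorems \ref{t-main}, \ref{t-iff} and \ref{t-2d} are proved in Sections \ref{s-main}, \ref{s-iff} and \ref{s-2d}, respectively.

\section{Preliminary lemmas}\label{s-pre}

We set
$$
N=2\,\frac{p+1}{p-1}\quad\text{for \eqref{eq-p}},\qquad N=2\quad\text{for \eqref{eq-e}}.
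$$
Thus $N\geq n$ in all cases. For \eqref{eq-p} we have $N>2$, and $N=n$ if and only if $p=p_c$. For a positive function $\eta$ we write
$$
\cD\eta=\Delta\eta-2\alpha\frac{|\nabla\eta|^2}{\eta},\qquad\text{where }\ \alpha=\frac{2}{N+2}.
$$
Unless otherwise stated, the positive constants $c,C$ depend only on $n$ and $N$, and $A\approx B$ means $cB\leq A\leq CB$. We write $d_x=d(x,\cdot)$ and $V_x(r)=|B_r(x)|$, and $f_B=\fint_Bf$ is the mean of $f$ on $B$.

\subsection{Part I} This part concerns only the geometry of $M$. Besides the maximum principle and the Laplacian comparison $\Delta d_x\leq(n-1)/d_x$, we use the following standard facts, in which $B=B_r(x)$ is any ball.

\begin{itemize}
\item[(F1)] (Bishop--Gromov and Calabi--Yau, see \cite{sy}.) For $R\geq r$ we have $cR/r\leq V_x(R)/V_x(r)\leq(R/r)^n$.

\item[(F2)] (\cite{cc}.) There is $\zeta\in C_c^\infty(B_{2r}(x))$ with $0\leq\zeta\leq1$, $\zeta=1$ on $B$ and $r|\nabla\zeta|+r^2|\Delta\zeta|\leq C$. We call it a \emph{cutoff for $B$}.

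\item[(F3)] (\cite{bus,sc}.) For $q=1,2$ we have $\fint_B|f-f_B|^q\leq Cr^q\fint_B|\nabla f|^q$. If $N>2$ and $f\in W_0^{1,2}(B)$, then
$$
\Big(\fint_B|f|^{\frac{2N}{N-2}}\Big)^{\frac{N-2}{N}}\leq Cr^2\fint_B|\nabla f|^2.
$$

\item[(F4)] (Weak Harnack inequality, see \cite{sc}.) If $f\geq0$ and $\Delta f\leq A$ in $B_{2r}(x)$, where $A\geq0$ is a constant, then $\fint_Bf\leq C(\inf_Bf+Ar^2)$.

\item[(F5)] (\cite{ly}.) The heat kernel $h=h(t,x,\cdot)$ satisfies
$$
\frac{|\nabla h|^2}{h}\leq\partial_th+\frac{n}{2t}h,\qquad
\frac{c\,e^{-d_x^2/3t}}{V_x(\sqrt t)}\leq h\leq\frac{C\,e^{-d_x^2/5t}}{V_x(\sqrt t)}.
$$
If $M$ is nonparabolic, then $G(x,\cdot)\approx\int_{d_x}^\infty s\,V_x(s)^{-1}ds$.

\item[(F6)] (\cite{tas}.) If $\nabla^2f=2b\,g$ on $M$ for a constant $b>0$, then $(M^n,g)$ is isometric to $\RR^n$ and $f=a+b|x-x_0|^2$ for some $a\in\RR$ and $x_0\in\RR^n$.
\end{itemize}

The first lemma is a mean value inequality for subharmonic functions of any sign.

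\begin{lemma}\label{l-mean}
Let $f,F\in C^2(M)$ satisfy $\Delta f\geq0$, $F\geq0$ and $f\leq\Delta F$. Then, for every $x\in M$ and $R>0$,
$$
\sup_{B_{R/2}(x)}f\leq\frac{C}{R^2}\fint_{B_R(x)}F.
$$
\end{lemma}

\begin{proof}
We may assume that $(R-d_x)^{n+2}f$ has a positive maximum on $\overline{B_R(x)}$, attained at $y$. Let $\ell=R-d_x(y)$ and $0<\theta<1/8$. On $B_{4\theta\ell}(y)$ we have $f\leq S:=(1-4\theta)^{-n-2}f(y)$, so (F4) gives
$$
\fint_{B_{2\theta\ell}(y)}(S-f)\leq C(S-f(y))\leq C\theta S.
$$
Fix $\theta=\theta(n)$ small and let $\zeta$ be a cutoff for $B_{\theta\ell}(y)$. Then
$$
\frac S2V_y(\theta\ell)\leq\int_Mf\zeta\leq\int_MF\Delta\zeta\leq\frac{C}{\ell^2}\int_{B_R(x)}F.
$$
By (F1), $\ell^{n+2}f(y)\leq CR^n\fint_{B_R(x)}F$. The claim follows from the choice of $y$.
\end{proof}

Next we construct the two kinds of weights. For $x\in M$ and $a\geq1$ let
$$
\eta_a=\int_0^\infty h(t,x,\cdot)\,t^{-a}\,dt\qquad\text{on }M\setminus\{x\}.
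$$

\begin{lemma}\label{l-heat}
The functions $\eta_a$ are smooth on $M\setminus\{x\}$ and satisfy
\begin{equation}\label{eq-eta}
\eta_a\approx\frac{d_x^{2-2a}}{V_x(d_x)},\qquad\Delta\eta_a=a\,\eta_{a+1},\qquad|\nabla\eta_a|^2\leq\Big(a-1+\frac n2\Big)\eta_a\eta_{a+1},
\end{equation}
with constants that are uniform for $a$ in bounded subsets of $[1,\infty)$. In particular,
\begin{equation}\label{eq-Deta}
\cD\eta_a\geq\frac{(N-2)(a-2)}{N+2}\,\eta_{a+1}.
\end{equation}
\end{lemma}

\begin{proof}
To get the two-sided bound, split the integral at $t=d_x^2$ and use the Gaussian bounds in (F5). For $t\leq d_x^2$ one has $V_x(\sqrt t)\geq(\sqrt t/d_x)^nV_x(d_x)$, and for $t\geq d_x^2$ one has $V_x(\sqrt t)\geq c(\sqrt t/d_x)V_x(d_x)$. The heat equation and an integration by parts in $t$ give $\Delta\eta_a=a\eta_{a+1}$ in distributions, and smoothness follows by elliptic regularity. By the Cauchy--Schwarz and Li--Yau inequalities,
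$$
|\nabla\eta_a|^2\leq\int_0^\infty\frac{|\nabla h|^2}{h}t^{1-a}dt\int_0^\infty h\,t^{-1-a}dt
\leq\eta_{a+1}\int_0^\infty\Big(\partial_th+\frac n{2t}h\Big)t^{1-a}dt.
$$
The last integral equals $(a-1+\frac n2)\eta_a$. Finally, \eqref{eq-Deta} holds because $n\leq N$ and $a(N+2)-4(a-1)-2N=(N-2)(a-2)$.
\end{proof}

The second weight has compact support. The main point of its construction is a gradient bound of the type introduced by Modica \cite{mod}.

\begin{lemma}\label{l-psi}
Let $N>2$, $x\in M$, and write $B_r=B_r(x)$. There are constants $m>4$ and $\lambda>0$, depending only on $n,N$, and a function $\psi\in C^2(M\setminus\overline{B_{1/4}})$, with $0\leq\psi\leq1$ and $\psi=0$ outside $B_{51}$, such that on $M\setminus B_{1/2}$
$$
\eta:=\Delta\psi=\lambda\psi^{1-\frac2m},\qquad|\nabla\psi|\leq C\psi^{1-\frac1m},\qquad\cD\eta\geq c\,\psi^{1-\frac4m}\ \text{ where }\psi>0.
$$
Moreover $\psi\geq c$ on $B_{16}\setminus B_{1/2}$.
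\end{lemma}

\begin{proof}
Since $N>2$, we can fix $\gamma>0$ with $2\alpha(1+\gamma)<1$. Let $m$ be large and set
$$
\lambda=10^{-3}m^2,\qquad F(s)=\lambda s^{1-\frac2m},\qquad F_\eps(s)=F(s+\eps)-F(\eps)\quad(0<\eps<1).
$$
Choose smooth bounded domains with $B_{1/8}\subset\Omega_0\Subset B_{1/4}$ and $B_{60}\subset\Omega_1$, and let $D=\Omega_1\setminus\overline{\Omega_0}$. The problem
$$
\Delta\psi_\eps=F_\eps(\psi_\eps)\ \text{ in }D,\qquad\psi_\eps=1\ \text{ on }\partial\Omega_0,\qquad\psi_\eps=\eps\ \text{ on }\partial\Omega_1
$$
has a smooth solution with $0\leq\psi_\eps\leq1$. It is positive by the strong maximum principle. Along a sequence $\eps\to0$, the functions $\psi_\eps$ converge in $C^1(\overline D)$ to a solution $\psi\in C^2(D)$ of $\Delta\psi=F(\psi)$.

By Laplacian comparison, for large $m$ the function $(1-d_x/20)_+^m$ is a weak subsolution of this equation in $D$, and $(d_y/50)^m$ is a weak supersolution for every $y$. Since $F$ is increasing, the comparison principle applies. It gives $\psi\geq5^{-m}$ on $D\cap B_{16}$ and, when used in $D\cap B_{50}(y)$, it gives $\psi(y)=0$ if $d_x(y)\geq51$. We extend $\psi$ by zero outside $\Omega_1$.

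To estimate the gradient, let
$$
H_\eps(s)=2\int_0^sF_\eps,\qquad w=-\int_{\psi_\eps}^1H_\eps^{-1/2},\qquad T=|\nabla w|^2,\qquad\beta=\frac{F_\eps}{\sqrt{H_\eps}}(\psi_\eps).
$$
Then $\Delta w=\beta(1-T)$. As $F_\eps$ is concave and $F_\eps(0)=0$, we have $F_\eps^2\geq F_\eps'H_\eps$, so $F_\eps/\sqrt{H_\eps}$ is nonincreasing. Hence $\langle\nabla\beta,\nabla w\rangle\leq0$, and $\beta\geq\sqrt{F_\eps(1)/2}\geq m/100$ for small $\eps$. Where $T>1$, the Bochner formula yields
\begin{equation}\label{eq-bern}
\frac12\Delta T\geq\frac{\beta^2}{n}(T-1)^2-\beta\langle\nabla w,\nabla T\rangle.
\end{equation}
Let $\frac12\leq d_x(y)\leq55$ and let $\zeta$ be a cutoff for $B_{1/8}(y)$. Suppose that $\max\zeta^2T\geq1+\gamma$. At a maximum point we have $\zeta^{-2}\leq T$ and $\nabla T=-2T\nabla\zeta/\zeta$. Therefore, at that point,
$$
\Delta T\leq C(n)T^2,\qquad|\nabla w||\nabla T|\leq C(n)T^2,\qquad T-1\geq\frac{\gamma}{1+\gamma}T.
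$$
Now \eqref{eq-bern} gives $\beta^2\gamma^2(1+\gamma)^{-2}\leq C(n)(1+\beta)$, which is impossible if $m$ is large. So $T(y)\leq1+\gamma$. Letting $\eps\to0$, we obtain
$$
|\nabla\psi|^2\leq(1+\gamma)\frac{m}{m-1}\,\psi F(\psi)\qquad\text{on }M\setminus B_{1/2}.
$$
With $q=1-\frac2m$ and $\eta=F(\psi)$, on $\{\psi>0\}\setminus B_{1/2}$ we then have
$$
\cD\eta=\frac{q\eta}{\psi}\Big[\eta-\Big(\frac2m+2\alpha q\Big)\frac{|\nabla\psi|^2}{\psi}\Big]
\geq\frac{q\eta^2}{\psi}\Big[1-\Big(\frac2m+2\alpha\Big)(1+\gamma)\frac m{m-1}\Big].
$$
The last bracket is positive for large $m$, and we fix such an $m$.
\end{proof}

\subsection{Part II} From now on $K\in C^2(M)$ is subharmonic, and $u$ is a positive solution of \eqref{eq-p} or a solution of \eqref{eq-e}. We set
$$
v=u^{-\frac2{N-2}},\quad k=\frac{4K}{N(N-2)}\quad\text{for \eqref{eq-p}},\qquad\quad v=e^{-\frac u2},\quad k=\frac K2\quad\text{for \eqref{eq-e}}.
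$$
Both equations take the form
\begin{equation}\label{eq-v}
\Delta v=NP,\qquad\text{where }\ P:=\frac{|\nabla v|^2+k}{2v},\qquad v>0,\qquad\Delta k\geq0.
\end{equation}
By elliptic regularity, $v\in C^3(M)$ and $P\in C^2(M)$. We measure the size of $v$ by
$$
\Phi(x,r)=\frac1{r^2}\Big(\fint_{B_r(x)}v^2\Big)^{1/2}.
$$
Two rescalings preserve \eqref{eq-v}. Dividing $g$, $v$ and $k$ by $R^2$ turns balls of radius $R$ into unit balls and leaves $P$ and $\Phi$ unchanged. Dividing $v$ by $S>0$ and $k$ by $S^2$ divides $P$ and $\Phi$ by $S$. Let
$$
Lf=v^{N-2}\dive(v^{2-N}\nabla f)=\Delta f-(N-2)\langle\nabla\log v,\nabla f\rangle.
$$
For $N=n\geq3$, the first identity below is in \cite[Proposition 2.3]{wei}, where it is attributed to Si and Wei; an integral version is in \cite{cm}. The third is a form of Picone's identity.

\begin{lemma}\label{l-id}
We have
\begin{gather}
v\,LP=\big|\mathring\nabla^2v\big|^2+\frac{N(N-n)}{n}P^2+\Ric(\nabla v,\nabla v)+\frac12\Delta k\geq0,\label{eq-LP}\\
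\Delta v^2=Nk+(N+2)|\nabla v|^2,\label{eq-v2}
\end{gather}
where $\mathring\nabla^2v$ is the traceless Hessian. Moreover, for every positive $C^2$ function $\eta$ on an open set,
\begin{equation}\label{eq-pic}
\Delta(\eta v^2)=Nk\eta+(N+2)\,\eta^{1-2\alpha}\big|\nabla(v\eta^\alpha)\big|^2+v^2\,\cD\eta.
\end{equation}
\end{lemma}

\begin{proof}
Taking the Laplacian of $2vP=|\nabla v|^2+k$ and using the Bochner formula, we get
$$
v\Delta P+2\langle\nabla v,\nabla P\rangle+NP^2=|\nabla^2v|^2+\Ric(\nabla v,\nabla v)+N\langle\nabla v,\nabla P\rangle+\frac12\Delta k.
$$
This is \eqref{eq-LP}, because $|\nabla^2v|^2=|\mathring\nabla^2v|^2+N^2P^2/n$. Identity \eqref{eq-v2} is immediate from \eqref{eq-v}. It gives
$$
\Delta(\eta v^2)=Nk\eta+(N+2)\eta|\nabla v|^2+4v\langle\nabla v,\nabla\eta\rangle+v^2\Delta\eta,
$$
and \eqref{eq-pic} follows by completing the square.
\end{proof}

The next lemma controls both the positive and the negative part of the potential.

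\begin{lemma}\label{l-k}
For every $x\in M$ and $r>0$,
$$
\fint_{B_r(x)}\big(|k|+|\nabla v|^2\big)\leq Cr^2\,\Phi(x,8r)^2.
$$
\end{lemma}

\begin{proof}
We may take $r=1$. Write $B_s=B_s(x)$ and $A=\Phi(x,8)$. By \eqref{eq-v2} and Lemma \ref{l-mean}, $k\leq C_0A^2$ on $B_4$.

Choose $y_0\in B_1$ with $\mu:=v(y_0)\leq CA$, and let $y$ be a minimum point of $v+\mu\,d_{y_0}^2$ on $M$. Then $v(y)\leq\mu$ and $d(y,y_0)<1$. By Laplacian comparison, with Calabi's barrier if $y$ is a cut point, we have $|\nabla v(y)|\leq2\mu$ and $\Delta v(y)\geq-2n\mu$. Hence $y\in B_2$ and
$$
k(y)=\frac2Nv(y)\Delta v(y)-|\nabla v(y)|^2\geq-8\mu^2\geq-CA^2.
$$
Applying (F4) to $C_0A^2-k$, we get $\fint_{B_2}|k|\leq CA^2$. The gradient bound follows by integrating \eqref{eq-v2} against a cutoff for $B_1$.
\end{proof}

We now insert the heat kernel weights in \eqref{eq-pic}.

\begin{lemma}\label{l-weight}
Let $x\in M$, $2\leq a\leq a_1$ and $0<2\rho\leq R$. Then, with $C=C(n,N,a_1)$,
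\begin{multline*}
\int_{B_R(x)\setminus B_{2\rho}(x)}\Big(\eta_a^{1-2\alpha}\big|\nabla(v\eta_a^\alpha)\big|^2+(N-2)(a-2)\,v^2\eta_{a+1}\Big)\\
\leq C\big(\rho^{4-2a}\Phi(x,16\rho)^2+R^{4-2a}\Phi(x,16R)^2\big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\zeta\geq0$ be the difference of a cutoff for $B_R(x)$ and a cutoff for $B_\rho(x)$. By \eqref{eq-pic} and \eqref{eq-Deta}, the left-hand side is at most
$$
C\Big(\int_M\eta_av^2\Delta\zeta-N\int_M\zeta k\eta_a\Big).
$$
Since $k$ is subharmonic and $\Delta\eta_{a-1}=(a-1)\eta_a$,
$$
0\leq\int_Mk\,\Delta(\zeta\eta_{a-1})=(a-1)\int_M\zeta k\eta_a+\int_Mk\big(2\langle\nabla\zeta,\nabla\eta_{a-1}\rangle+\eta_{a-1}\Delta\zeta\big).
$$
The derivatives of $\zeta$ vanish outside the two annuli $B_{2s}(x)\setminus B_s(x)$, $s\in\{\rho,R\}$. On each of them, \eqref{eq-eta} gives
$$
s^2\eta_a|\Delta\zeta|+|\nabla\zeta||\nabla\eta_{a-1}|+\eta_{a-1}|\Delta\zeta|\leq\frac{Cs^{2-2a}}{V_x(s)}.
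$$
We conclude by Lemma \ref{l-k}.
\end{proof}

The compactly supported weight gives the doubling property.

\begin{lemma}\label{l-doub}
Let $N>2$. For every $x\in M$ and $r>0$,
\begin{gather}
\Phi(x,2r)\leq C\,\Phi(x,r),\label{eq-doub}\\
r^2\,\Phi(x,r)\leq C\fint_{B_r(x)}v.\label{eq-rh}
\end{gather}
\end{lemma}

\begin{proof}
Write $B_s=B_s(x)$. By scaling, \eqref{eq-doub} follows from $\int_{B_{16}}v^2\leq C\int_{B_8}v^2$. Let $\psi,\eta$ be as in Lemma \ref{l-psi}, and let $1-\zeta$ be a cutoff for $B_{1/2}$. On $\{\psi>0\}\setminus B_{1/2}$, identity \eqref{eq-pic} gives
$$
\Delta(\eta v^2)\geq Nk\eta+c\,v^2\psi^{1-\frac4m}.
$$
We multiply this by $\zeta\chi_\tau$, where $\chi_\tau=\min\{(\psi-\tau)_+/\tau,1\}$, and integrate by parts. By the gradient bound for $\psi$, we have $|\nabla(\eta v^2)||\nabla\chi_\tau|=O(\tau^{1-4/m})$ on the support of $\zeta$. Letting $\tau\to0$, we find
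$$
N\int_M\zeta k\eta+c\int_{B_{16}\setminus B_1}v^2\leq\int_M\eta v^2\Delta\zeta\leq C\int_{B_1}v^2.
$$
On the other hand, $\zeta\psi\in C_c^2(M)$ is nonnegative, so
$$
0\leq\int_Mk\,\Delta(\zeta\psi)\leq\int_M\zeta k\eta+C\int_{B_1}|k|.
$$
Together with Lemma \ref{l-k}, these inequalities give
$$
\int_{B_{16}}v^2\leq C\int_{B_1}(v^2+|k|)\leq C\int_{B_8}v^2.
$$

For \eqref{eq-rh}, apply the Sobolev inequality to the product of $v$ and a cutoff for $B_r$. By Lemma \ref{l-k} and \eqref{eq-doub},
$$
\Big(\fint_{B_r}v^{\frac{2N}{N-2}}\Big)^{\frac{N-2}{2N}}\leq C\Big(\fint_{B_r}v^2\Big)^{\frac12}.
$$
Interpolating $L^2$ between $L^1$ and $L^{\frac{2N}{N-2}}$ gives the claim.
\end{proof}

By \eqref{eq-doub} and (F1), if two balls have comparable radii and their distance is at most a fixed multiple of those radii, then the corresponding values of $\Phi$ are comparable. We use this without further comment.

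\subsection{Part III} In this part $N>2$, and we prove a local upper bound for $P$. First we show that the set where $v$ is very small cannot cross every annulus.

\begin{lemma}\label{l-ann}
For every $\delta\in(0,1)$ there is $\tau=\tau(n,N,\delta)>0$ with the following property. If
$$
P\leq1\ \text{ in }B_{2R}(x)\qquad\text{and}\qquad\Phi(x,r)\geq\delta\ \text{ for all }r\in(0,R],
$$
then there is $s\in[\tau R,R/16]$ such that $v\geq\tau R^2$ on $B_{3s}(x)\setminus B_s(x)$.
\end{lemma}

\begin{proof}
We may take $R=1$, and we write $B_r=B_r(x)$. Since $\Delta v\leq N$ in $B_2$, (F4) gives
\begin{equation}\label{eq-low}
\inf_{B_r(y)}v\geq c\fint_{B_r(y)}v-Nr^2\qquad\text{whenever }B_{2r}(y)\subset B_2.
\end{equation}
By \eqref{eq-rh}, there is therefore $\Lambda=\Lambda(n,N)$ such that $v\geq r^2$ on $B_r$ whenever $r\leq1$ and $\Phi(x,r)\geq\Lambda$.

Let $J=J(n,N,\delta)$ be an integer to be chosen. Set $s_j=8^{-j-1}$ for $1\leq j\leq J$, and $\rho=s_J/4$. If $\Phi(x,r)\geq\Lambda$ for some $r\in[\rho,1/8]$, the conclusion holds with $s=r/3$. Otherwise, Lemma \ref{l-weight} with $a=2$ and \eqref{eq-doub} give, for $\eta=\eta_2$,
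$$
\int_{B_{1/8}\setminus B_{2\rho}}\eta^{1-2\alpha}\big|\nabla(v\eta^\alpha)\big|^2\leq C,
$$
where $C$ does not depend on $J$. The domain of integration contains the $J$ disjoint annuli $B_{4s_j}\setminus B_{s_j/2}$. So the integral over one of them, say $\mathcal A=B_{4s}\setminus B_{s/2}$, is at most $C/J$.

On $\mathcal A$ we have $\eta\approx\eta_*:=s^{-2}V_x(s)^{-1}$. Hence $f=s^{-2}v\,(\eta/\eta_*)^\alpha$ satisfies
$$
f\approx s^{-2}v\ \text{ on }\mathcal A,\qquad\frac{s^2}{V_x(s)}\int_{\mathcal A}|\nabla f|^2\leq\frac CJ.
$$
Let $y\in B_{3s}\setminus B_s$ and $B=B_{s/2}(y)\subset\mathcal A$. By \eqref{eq-rh} we have $f_B\geq c\,\Phi(x,s)\geq c\delta$, and the Poincar\'e inequality gives $\fint_B|f-f_B|^2\leq C/J$. Thus, for $0<\theta\leq1/2$,
$$
\fint_{B_{\theta s}(y)}f\geq c\delta-C\theta^{-n/2}J^{-1/2}.
$$
Using \eqref{eq-low} on $B_{\theta s}(y)$, we obtain
$$
v(y)\geq s^2\big(c\delta-C\theta^{-n/2}J^{-1/2}-N\theta^2\big).
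$$
We choose first $\theta$ small and then $J$ large, both depending only on $n,N,\delta$, so that the right-hand side is at least $c\delta s^2/2$. Since $s\geq s_J$, the lemma follows.
\end{proof}

Next we show that $P$ cannot be almost maximal at the center of a ball on which $v$ is small in the mean.

\begin{lemma}\label{l-drop}
There are $\delta,\eps\in(0,1)$, depending only on $n,N$, such that if $P\leq1$ in $B_{2R}(x)$ and $\Phi(x,R)\leq\delta$, then $P(x)\leq1-\eps$.
\end{lemma}

\begin{proof}
We fix $\delta$ in Step 1 and $\eps$ at the end. The function $\Phi(x,\cdot)$ is continuous and tends to $+\infty$ at $0$. So we may replace $R$ by the smallest radius at which it equals $\delta$, and rescale to $R=1$. We write $B_r=B_r(x)$ and normalize the volume measure so that $|B_1|=1$. By \eqref{eq-LP}, the function $w=-\log(1+\eps-P)$ satisfies
$$
Lw\geq|\nabla w|^2\qquad\text{in }B_2.
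$$
Multiplying by $v^2\zeta^2$, where $\zeta$ is a cutoff for $B_{1/2}$, we get
$$
\int_Mv^2\zeta^2|\nabla w|^2\leq-\int_M\big\langle\nabla w,\,Nv\zeta^2\nabla v+2v^2\zeta\nabla\zeta\big\rangle.
$$
By Young's inequality, Lemma \ref{l-k} and \eqref{eq-doub},
\begin{equation}\label{eq-w}
\int_{B_{1/2}}v^2|\nabla w|^2\leq C\int_{B_1}\big(v^2+|\nabla v|^2\big)\leq C,
\end{equation}
where $C$ is independent of $\delta$ and $\eps$.

\smallskip

\emph{Step 1.} We claim that, for a suitable $\delta=\delta(n,N)$ and every $\sigma>0$, there is $A_1=A_1(n,N,\sigma)$ such that
\begin{equation}\label{eq-claim}
\int_{B_{1/4}\cap\{w>A_1\}}v^2\leq\sigma.
\end{equation}
For $A>0$ and $j\geq0$ set
$$
r_j=\tfrac14+2^{-j-2},\qquad D_j=B_{r_j}\cap\{w>1+jA\},\qquad E_j=\int_{D_j}v^2.
$$
Let $\zeta_j$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $B_{r_{j+1}}$ and to $0$ outside $B_{r_j}$, with $|\nabla\zeta_j|\leq2^{j+3}$. The function
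$$
\xi=\zeta_j\min\{(w-1-jA)_+/A,\,1\}
$$
equals $1$ on $D_{j+1}$ and vanishes outside $D_j$. On $D_j$ we have $P>1-e^{-1}$, hence $\Delta v\geq1$. Multiplying this inequality by $v\xi^2$ and using \eqref{eq-w}, we obtain
$$
\int_Mv\xi^2+\int_M|\nabla(v\xi)|^2\leq\int_Mv^2|\nabla\xi|^2\leq C\big(4^jE_j+A^{-2}\big).
$$
The H\"older and Sobolev inequalities now give
$$
E_{j+1}\leq\Big(\int_{D_{j+1}}v\Big)^{\frac4{N+2}}\Big(\int_{D_{j+1}}v^{\frac{2N}{N-2}}\Big)^{\frac{N-2}{N+2}}\leq C_1\big(4^jE_j+A^{-2}\big)^{1+\alpha},
$$
with $C_1=C_1(n,N)$. Moreover $E_0\leq\delta^2$. We fix $\delta$ so small that the sequence
$$
e_0=\delta^2,\qquad e_{j+1}=C_1(2\cdot4^je_j)^{1+\alpha}
$$
tends to zero. Given $\sigma$, choose $j$ with $e_j\leq\sigma$, and then $A$ with $A^{-2}=\min_{i\leq j}e_i$. By induction, $E_i\leq e_i$ for $i\leq j$. This proves \eqref{eq-claim} with $A_1=1+jA$.

\smallskip

\emph{Step 2.} Let $\tau=\tau(n,N)$ and $s\in[\tau,1/16]$ be given by Lemma \ref{l-ann} for this $\delta$. Since $LP\geq0$, there is $y\in\partial B_{2s}$ with $P(y)\geq P(x)$. The ball $B'=B_\tau(y)$ lies in $B_{3s}\setminus B_s\subset B_{1/4}$, so $v\geq\tau$ on $B'$. Also $|B'|\geq c$. By \eqref{eq-claim} with $\sigma=\sigma(n,N)$ small, the function $f=(w-A_1)_+$ vanishes on at least half of $B'$. Then \eqref{eq-w} and the Poincar\'e inequality give
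\begin{equation}\label{eq-f}
\fint_{B'}f^2\leq C.
\end{equation}

For $q\geq1$, the function $\omega=f^q$ is locally Lipschitz and satisfies $L\omega\geq0$ weakly. We test this inequality with $\omega\zeta^2$, where $\zeta$ is now any Lipschitz function with compact support in $B'$, and integrate the drift term by parts:
$$
\int_M|\nabla(\omega\zeta)|^2\leq\int_M\omega^2|\nabla\zeta|^2+\frac{N-2}{2}\int_M\omega^2\dive(\zeta^2\nabla\log v).
$$
In $B'$ we have $\Delta\log v\leq N/\tau-|\nabla\log v|^2$, so that $\dive(\zeta^2\nabla\log v)\leq N\zeta^2/\tau+|\nabla\zeta|^2$. Hence
$$
\int_M|\nabla(f^q\zeta)|^2\leq C\int_Mf^{2q}\big(|\nabla\zeta|^2+\zeta^2\big)\qquad\text{for all }q\geq1.
$$
Moser's iteration, based on (F3), now yields $f(y)^2\leq C\fint_{B'}f^2$. By \eqref{eq-f} we get $w(y)\leq C_2$, where $C_2=C_2(n,N)>0$ does not depend on $\eps$. Therefore $P(x)\leq P(y)\leq1+\eps-e^{-C_2}$, and we take $\eps=e^{-C_2}/2$.
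\end{proof}

For $K\geq0$ and $p=p_c$, the next estimate is proved in \cite[Theorem 1.5]{wei} with the supremum of $v$ in place of its quadratic mean.

\begin{corollary}\label{c-P}
For every $x\in M$ and $R>0$,
$$
\sup_{B_{R/2}(x)}P\leq C\,\Phi(x,R).
$$
\end{corollary}

\begin{proof}
Let $\kappa=2+\frac n2$. We may assume that $(R-d_x)^\kappa P$ has a positive maximum on $\overline{B_R(x)}$, attained at $y$. Let $\ell=R-d_x(y)$. With $\delta,\eps$ as in Lemma \ref{l-drop}, fix $\theta\in(0,1/4)$ such that $(1-2\theta)^\kappa>1-\eps$, and set $S=(1-2\theta)^{-\kappa}P(y)$. Then $P\leq S$ in $B_{2\theta\ell}(y)$ and $P(y)>(1-\eps)S$. Lemma \ref{l-drop}, applied to $v/S$, and (F1) give
$$
\delta S<\Phi(y,\theta\ell)\leq C(R/\ell)^\kappa\,\Phi(x,R).
$$
Thus $\ell^\kappa P(y)\leq CR^\kappa\Phi(x,R)$, and the claim follows from the choice of $y$.
\end{proof}

\section{Proof of Theorem \ref{t-main}}\label{s-main}

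By the strong maximum principle, a nonnegative solution of \eqref{eq-p} is either identically zero or positive. Let $u$ be positive. Assuming only $\Delta K\geq0$, we prove the following alternative:
\begin{equation}\label{eq-alt}
\begin{gathered}
\text{either }P\leq0\text{ on }M,\\
\text{or }n\geq3,\ p=p_c,\ M\text{ is isometric to }\RR^n\text{ and \eqref{eq-bubble} holds.}
\end{gathered}
\end{equation}
This implies the theorem, since by \eqref{eq-v} we have $P>0$ wherever $K>0$.

\medskip

\emph{Step 1: $P$ is bounded above.} Write $\Phi(r)=\Phi(o,r)$ and $B_r=B_r(o)$. By Corollary \ref{c-P}, it suffices to show that
\begin{equation}\label{eq-liminf}
\liminf_{r\to\infty}\Phi(r)<\infty.
\end{equation}
By \eqref{eq-doub}, $\Phi(r)=O(r^\kappa)$ as $r\to\infty$ for some $\kappa=\kappa(n,N)>0$. Hence
$$
\eps_0:=\inf\{\eps>0:\ r^{-\eps}\Phi(r)\to0\text{ as }r\to\infty\}\leq\kappa.
$$
Let $\eps_0<\eps\leq\kappa+1$, $a=2+\eps$ and $t_j=4^{-\eps j}\Phi(2^j)^2$. Since $M$ is noncompact, the annulus $B_{2^{j+1}}\setminus B_{2^j}$ contains a ball of radius $2^{j-1}$. So \eqref{eq-eta} and \eqref{eq-doub} give
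$$
\int_{B_{2^{j+1}}\setminus B_{2^j}}v^2\eta_{a+1}\geq c\,t_j.
$$
We apply Lemma \ref{l-weight} with $a_1=\kappa+3$ and $\rho=2^{j-1}$, and let $R\to\infty$. Since $N>2$, we obtain
\begin{equation}\label{eq-tail}
\eps\sum_{i\geq j}t_i\leq C_0\,t_j\qquad\text{for all }j\geq0,
\end{equation}
with a constant $C_0>\kappa+1$ independent of $\eps$ and $j$.

The tails $T_j=\sum_{i\geq j}t_i$ are therefore finite and satisfy
$$
T_{j+1}\leq(1-\eps/C_0)T_j\leq2^{-\eps/C_0}T_j.
$$
Hence $t_j=O(2^{-\eps j/C_0})$, that is, $\Phi(r)=O(r^{\eps-\eps/(2C_0)})$. This shows that $\eps_0\leq\eps\big(1-\frac1{2C_0}\big)$. Letting $\eps\downarrow\eps_0$, we conclude that $\eps_0=0$. Consequently \eqref{eq-tail} holds for all small $\eps>0$, and for $j=0$ it reads
$$
\eps\sum_{i\geq0}4^{-\eps i}\Phi(2^i)^2\leq C_0\,\Phi(1)^2.
$$
As $\eps\to0$ we have $\eps\sum_{i\geq0}4^{-\eps i}\to1/\log4$, and \eqref{eq-liminf} follows.

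\medskip

\emph{Step 2: if $\sup_MP>0$, then $P$ is constant.} We may normalize $\sup_MP=1$. Choose $x$ with $P(x)\geq1/2$. By Corollary \ref{c-P}, $\Phi(x,r)\geq c$ for all $r>0$. So Lemma \ref{l-ann} provides $\tau>0$ and, for every $R>0$, a radius $s\in[\tau R,R/16]$ such that $v\geq\tau R^2$ on $B_{3s}(x)\setminus B_s(x)$.

By \eqref{eq-LP}, the function $w=-\log(2-P)$ satisfies
$$
\dive(v^{2-N}\nabla w)\geq v^{2-N}|\nabla w|^2\qquad\text{on }M.
$$
Multiplying by $\zeta^2$, where $\zeta$ is a cutoff for $B_s(x)$, and using $V_x(2s)\leq Cs^n$, we get
$$
\int_{B_{\tau R}(x)}v^{2-N}|\nabla w|^2\leq4\int_Mv^{2-N}|\nabla\zeta|^2\leq CR^{2(2-N)+n-2}.
$$
The exponent is at most $2-N<0$. Letting $R\to\infty$, we find that $P$ is constant.

\medskip

\emph{Step 3: conclusion.} Suppose that $P$ is positive somewhere. By Step 2, in the original normalization, $P\equiv2b$ for some $b>0$. All the terms on the right-hand side of \eqref{eq-LP} then vanish. Thus $N=n$, which means that $n\geq3$ and $p=p_c$, and $\nabla^2v=2b\,g$. By (F6), $M$ is isometric to $\RR^n$ and $v=a+b|x-x_0|^2$, with $a>0$ because $v>0$. Finally $k=2vP-|\nabla v|^2=4ab$, so $K\equiv n(n-2)ab$. This proves \eqref{eq-alt}. \qed

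\section{Proof of Theorem \ref{t-iff}}\label{s-iff}

Let $u$ be a positive solution. By \eqref{eq-alt}, either (c) and \eqref{eq-bubble} hold, or $P\leq0$. Assume the latter. Then $v=u^{-\frac{p-1}2}$ is superharmonic and
$$
k=2vP-|\nabla v|^2\leq-|\nabla v|^2.
$$
If $K\equiv0$, it follows that $v$ is constant. Otherwise $|k|=-k$ is superharmonic, and it is positive by the strong maximum principle. Moreover
$$
-\Delta\sqrt v=\frac14v^{-\frac32}\big(|\nabla v|^2-2NvP\big)\geq\frac14v^{-\frac32}|k|>0.
$$
So $M$ is nonparabolic and, by the Riesz decomposition,
\begin{equation}\label{eq-riesz}
\int_MG(o,\cdot)\,v^{-\frac32}|k|\leq4\sqrt{v(o)}.
\end{equation}

Let $\mathcal A_r=B_{2r}(o)\setminus B_r(o)$. By (F1) and (F5), we have $|\mathcal A_r|\approx V_o(r)$ and
$$
\sup_{\mathcal A_r}G(o,\cdot)\leq C\inf_{\mathcal A_r}G(o,\cdot),\qquad\inf_{\mathcal A_r}G(o,\cdot)\geq\frac{cr^2}{V_o(r)}.
$$
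By (F4), $\fint_{\mathcal A_r}|k|\leq C\inf_{\mathcal A_r}|k|$ and $\fint_{\mathcal A_r}v\leq Cv(o)$. The latter bound and Jensen's inequality give $\fint_{\mathcal A_r}v^{-3/2}\geq c\,v(o)^{-3/2}$. Therefore
$$
\int_{\mathcal A_r}G(o,\cdot)|k|\leq Cv(o)^{\frac32}\int_{\mathcal A_r}G(o,\cdot)\,v^{-\frac32}|k|.
$$
Summing over $r=2^j$, $j\in\mathbb Z$, and using \eqref{eq-riesz}, we obtain (b).

In case (b), the positive superharmonic function $|K|$ is bounded below by a positive multiple of $r^{2-n}$ outside a compact set, see \cite[Lemma 2.8]{cm}. Hence, for large $r$, the integral $\int_{\mathcal A_r}G(o,\cdot)|K|$ is bounded below by a positive multiple of $r^{4-n}$. Summability over $r=2^j$ forces $n\geq5$.

\medskip

Conversely, positive solutions clearly exist in cases (a) and (c). In case (b) we use sub- and supersolutions, as Ni \cite{ni} did in $\RR^n$. The Green potential
$$
\Gamma=\int_MG(\cdot,y)|K(y)|\,dV_g(y)
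$$
is finite, solves $-\Delta\Gamma=|K|$, and has infimum zero. So $(1-\Gamma)_+$ is a nontrivial weak subsolution of \eqref{eq-p}, while $1$ is a supersolution. Solving the Dirichlet problem with boundary value $1$ on a smooth exhaustion of $M$ and passing to the limit, we obtain a solution with $(1-\Gamma)_+\leq u\leq1$. It is positive by the strong maximum principle. \qed

\section{Proof of Theorem \ref{t-2d}}\label{s-2d}

Here $N=n=2$, $\alpha=1/2$ and $v=e^{-u/2}$, and $P$ is subharmonic by \eqref{eq-LP}. We use only those lemmas that do not require $N>2$. Write $B_r=B_r(o)$ and $V=V_o$.

The hypothesis on $u$ implies that $R^{-\eps}\Phi(o,R)\to0$ as $R\to\infty$, for every $\eps>0$. We apply Lemma \ref{l-weight} with $2<a\leq3$ and $\rho=1/4$, and let $R\to\infty$. This bounds
$$
\int_{M\setminus B_{1/2}}\big|\nabla(v\sqrt{\eta_a})\big|^2
$$
independently of $a$. As $a\downarrow2$, we have $\eta_a\to\eta_2$ locally uniformly on $M\setminus\{o\}$. By lower semicontinuity, if $\zeta$ is a cutoff for $B_1$, the nonnegative function $f=(1-\zeta)v\sqrt{\eta_2}$ satisfies $|\nabla f|\in L^2(M)$.

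Since $V(r)\to\infty$, it follows that $\int_{B_r}|\nabla f|=o\big(\sqrt{V(r)}\big)$. Let $\sigma(r)=r/\sqrt{V(r)}$, which is nondecreasing by (F1). The Poincar\'e inequality gives
$$
|f_{B_{2r}}-f_{B_r}|\leq Cr\fint_{B_{2r}}|\nabla f|=o(\sigma(r))\qquad\text{as }r\to\infty.
$$
Summing over dyadic radii, we get $f_{B_R}=o(\sigma(R)\log R)$. By \eqref{eq-eta}, $\sqrt{\eta_2}\geq c\,\sigma(R)/R^2$ on $B_R\setminus\{o\}$, and so
$$
\fint_{B_R}v=o(R^2\log R).
$$
Lemma \ref{l-mean}, applied to $P=\Delta(v/2)$, now gives $\sup_{B_R}P_+=o(\log R)$.

A subharmonic function $\varphi$ on $M$ with $\sup_{B_R}\varphi_+=o(\log R)$ is constant. Indeed, $\log r$ is superharmonic outside $B_1$ by Laplacian comparison, so $\varphi\leq\max_{\partial B_1}\varphi+\eps\log r$ there for every $\eps>0$. Hence $\varphi$ attains its supremum, and the strong maximum principle applies. In particular, $P$ is constant.

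If $P\leq0$, the same remark applied to $-v$ shows that $v$ is constant, and then $K\equiv0$. If $P\equiv2b>0$, then \eqref{eq-LP} gives $\nabla^2v=2b\,g$. By (F6), $M$ is isometric to $\RR^2$ and $v=a+b|x-x_0|^2$ with $a>0$. Finally, $K=2k=8ab$. \qed

\end{document}
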